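\documentclass[nofootinbib,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Vector-like deformations of relativistic kinematics at all orders: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which noncommutative phase spaces built from one vector obey the Relativity Principle to all orders in the deformation scale $1/M$, when the Lorentz parameters may depend on the momenta in a vertex. The vector can be timelike, lightlike or spacelike, and the dimension is arbitrary. At first order all these models are known to be relativistic. We show that the same holds at second order, and that a generic model fails at third order, whatever its dispersion relation. Exactly two families survive at all orders. One generalizes Snyder space, and the other coincides with $\kappa$-Snyder space on every plane containing the vector. For both we obtain the Casimir in closed form and construct the finite Lorentz transformations of a pair of momenta. We also solve the problem completely for the four-parameter family of linear realizations.
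\end{abstract}

\maketitle

\section{Introduction}

Quantum Gravity is expected to come with a length scale, and it is not obvious how a length can be the same for all inertial observers. Noncommutative spacetimes offer one answer. The scale enters the commutators of the coordinates, as in Snyder space~\cite{Snyder} or in $\kappa$-Minkowski space~\cite{kappa},
\begin{equation}
[\hat x_\mu,\hat x_\nu]=i(a_\mu\hat x_\nu-a_\nu\hat x_\mu),
\end{equation}
where $a_\mu$ is of order $1/M$ and $M$ is of the order of the Planck mass. Momenta then compose nonlinearly. To keep their conservation law covariant one must in general boost each particle of a vertex with a different, momentum-dependent rapidity~\cite{GM}. This is known as backreaction.

Loret, Meljanac, Mercati and Pikuti\'c~\cite{LMMP} studied backreaction for the realizations of $\hat x_\mu$ that can be written with a single vector $u_\mu$. They worked at first order in $1/M$ and solved for the rapidities in $1+1$ dimensions. They found that every such realization is relativistic, provided its Casimir is suitably chosen. This agrees with the first-order ``golden rules'' of Refs.~\cite{fate,CCM}. The framework was extended in Refs.~\cite{MMMP,MMP}, where the composition law is given to all orders, but the question of when backreaction exists was left unanswered. To our knowledge, systematic analyses of the Relativity Principle stop at second order~\cite{CCR2}. At all orders one has sufficient conditions. In particular, a composition law made of isometries of a maximally symmetric momentum space is relativistic~\cite{AGP,CCR}, which covers the $\kappa$-Poincar\'e, Snyder and $\kappa$-Snyder~\cite{kSnyder} models.

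In this paper we give a necessary and sufficient condition, at all orders, for the whole class of Ref.~\cite{LMMP}. We do not assume associativity, rotational invariance, or any geometry of momentum space. The first-order picture turns out to be misleading: infinitely many conditions appear, starting at order $1/M^3$, and we solve all of them. If the coordinates fail to commute at first order, the model must agree with $\kappa$-Snyder space on each plane containing $u$.

Section~\ref{sec:def} defines the realizations, and Section~\ref{sec:real} reduces each of them to three functions. In Section~\ref{sec:GLT} we fix the Casimir and derive one necessary and one sufficient criterion for backreaction to exist. Section~\ref{sec:res} contains the classification and its application to linear realizations. Section~\ref{sec:phen} draws the consequences for particle propagation.

\section{Vector-like deformations}\label{sec:def}

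We work in $D\ge2$ dimensions with $\eta=\mathrm{diag}(1,-1,\dots,-1)$ and $[x_\mu,p_\nu]=i\eta_{\mu\nu}$. The vector $u\neq0$ has $u^2\in\{1,0,-1\}$. We write $(v\otimes w)k=v\,(w\cdot k)$, take transposes with respect to $\eta$, and set $M=1$ unless we are counting orders. All functions are real formal power series in the momenta.

A tensor is \emph{vector-like} if it is built from $u$, $\eta$ and its momentum arguments by products and contractions. A vector-like realization is
\begin{equation}\label{real}
\hat x_\mu=x^\alpha\varphi_{\alpha\mu}(p),\qquad
\varphi=f_1+f_2\,p\otimes u+f_3\,u\otimes u+f_4\,u\otimes p+f_5\,p\otimes p,\qquad\varphi(0)=1,
\end{equation}
where the $f_i$ are arbitrary series in $A=u\cdot p$ and $B=p^2$. This contains the class of Ref.~\cite{LMMP}. The $x$-independent terms allowed there do not affect the composition of momenta~\cite{MMMP}, so we drop them. At first order $\varphi(p)k=k+L_kp$, with
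\begin{equation}\label{lin}
L_k=c_1\,k\otimes u+c_2\,(u\cdot k)+c_3\,(u\cdot k)\,u\otimes u+c_4\,u\otimes k .
\end{equation}
We put $c=c_1-c_2$ and $a=cu$.

A realization is the same thing as a frame on momentum space,
\begin{equation}
V_k=(\varphi(p)k)\cdot\partial_p ,\qquad k\ \text{constant}.
\end{equation}
A \emph{change of basis} is a map $p\to p+O(p^2)$, under which the $V_k$ transform as vector fields.

\section{Realizations at all orders in $1/M$}\label{sec:real}

\subsection{Star product and Weyl basis}

Let $\mathcal P(k,q)$ be the time-one flow of $V_k$ starting at $q$, and define the Weyl momentum $p^W$ by $\mathcal P(p^W,0)=p$. The star product of plane waves is $e^{ik\cdot x}\star e^{iq\cdot x}=e^{i(k\oplus q)\cdot x}$, with~\cite{MMMP,MMP}
\begin{equation}\label{law}
k\oplus q=\mathcal P(k^W,q).
\end{equation}
This law is covariant under changes of basis, and $k\oplus0=0\oplus k=k$.

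The map $p\to p^W$ is vector-like, so we may use $p^W$ as our momentum. In this \emph{Weyl basis} $\varphi(p)p=p$, and parallel momenta simply add. The following matrices annihilate $p$:
\begin{equation}
\begin{split}
E_1&=p\otimes u-A,\qquad E_2=p\otimes p-B,\\
\Pi&=B\,u\otimes u-A\,(u\otimes p+p\otimes u)+u^2\,p\otimes p+A^2-u^2B .
\end{split}
\end{equation}
The last one is $A^2-u^2B$ times the projector orthogonal to $u$ and $p$, and it vanishes if $D=2$.

A matrix of the form in (\ref{real}) annihilates $p$ when $f_3A+f_4B=0$ and $f_1+f_2A+f_5B=0$. The first equation gives $f_3=HB$ and $f_4=-HA$ for some series $H$. After subtracting $H\Pi$, the second leaves a combination of $E_1$ and $E_2$. Hence in the Weyl basis
\begin{equation}\label{theta}
\varphi^{-1}=1+F\,E_1+G\,E_2+H\,\Pi ,
\end{equation}
with arbitrary series $F,G,H$ in $A$ and $B$. We denote by $F_j$ and $G_j$ the parts of degree $j$ in $p$.

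\subsection{Planes containing $u$}

By a \emph{$u$-plane} we mean a two-plane of Lorentzian signature that contains $u$. Every timelike vector lies in one. For $k$ in a $u$-plane, $V_k$ is tangent to the plane, and there it does not depend on $H$.

In the forward cone of the plane write $p=r\,n(\chi)$, where $n^2=1$ and $\chi$ is the rapidity. Let
\begin{equation}
e=dn/d\chi,\qquad t=u\cdot n,\qquad w=u\cdot e,\qquad w^2=t^2-u^2 .
\end{equation}
For each causal type of $u$, the variable $t$ ranges over an interval. From (\ref{theta}),
\begin{equation}\label{UW}
\varphi^{-1}dp=n\,dr+(Un+We)\,d\chi,\qquad U=r^2wF,\qquad W=r\,(1-rtF-r^2G).
\end{equation}
So $U$ and $W$ determine $F$ and $G$. At the point $(r,\chi)$ we have $V_n=\partial_r$ and $V_e=(\partial_\chi-U\partial_r)/W$.

For independent $k,l$ in the plane put $J=l\otimes k-k\otimes l$, and define the vector $\tau(p)$ by
\begin{equation}
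[V_k,V_l]=(\varphi J\tau)\cdot\partial_p .
\end{equation}
It describes the coordinate commutator in the plane, and $\tau=a$ for $\kappa$-Minkowski space. The exterior derivative of (\ref{UW}) is $[\partial_rU\,n+(\partial_rW-1)\,e]\,dr\wedge d\chi$. Evaluated on $(V_k,V_l)$ it must equal $-J\tau$, so
\begin{equation}\label{tau}
\partial_rU=W\,\tau\cdot e,\qquad 1-\partial_rW=W\,\tau\cdot n .
\end{equation}
Expanding in $r$, we find
\begin{equation}\label{rho}
\tau=c\,u+\rho_1A\,u+\rho_2\,p+O(p^2),\qquad
c=2F_0,\quad\rho_1=3F_1/A+2F_0^2,\quad\rho_2=3G_0 .
\end{equation}
The constants $c,\rho_1,\rho_2$ do not depend on the basis.

\section{General Lorentz transformations}\label{sec:GLT}

As in Ref.~\cite{LMMP}, a Lorentz matrix $\Xi$ acts on one momentum by $\Lambda(\Xi,p)=\Sigma^{-1}(\Xi\,\Sigma(p))$, where $\Sigma(p)=p+O(p^2)$. The Casimir is $\mathcal C=\Sigma(p)^2$, and the Relativity Principle reads
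\begin{equation}\label{RP}
\Lambda(\Xi,k\oplus q)=\Lambda(\Xi^{(1)}(k,q),k)\oplus\Lambda(\Xi^{(2)}(k,q),q).
\end{equation}
We call a realization \emph{relativistic} if, for some $\Sigma$, this can be solved for every infinitesimal transformation $\Xi=1+\omega$. A solution is a pair $\Xi^{(i)}=1+\omega_i(k,q)$, where the $\omega_i$ are series with values in the Lorentz algebra. Necessarily $\omega_i(0,0)=\omega$. We do not require $\Sigma$ to be vector-like.

We write $K=\Sigma(k)$, $Q=\Sigma(q)$ and $Z=\Sigma(k\oplus q)$. In a relativistic model the vector field
\begin{equation}\label{V}
\mathcal V_\omega=(\omega_1K)\cdot\partial_K+(\omega_2Q)\cdot\partial_Q
\end{equation}
annihilates $K^2$, $Q^2$ and $Z^2$.

\subsection{The Casimir}

In the basis $\Sigma$, Eq.~(\ref{law}) gives $Z^2-Q^2=2Y(Q)\cdot K+O(K^2)$ with $Y=\varphi^TQ$. At $K=0$, Eq.~(\ref{RP}) gives $\omega_2Q=\omega Q$. The part of $\mathcal V_\omega(Z^2-Q^2)=0$ linear in $K$ is therefore
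\begin{equation}
(\omega Q\cdot\partial_Q)\,Y=\omega_1(0,Q)\,Y .
\end{equation}
Thus $Y^2$ is Lorentz invariant, and $(\varphi^T\partial\mathcal C)^2=4\,\mathcal C\,\gamma(\mathcal C)$ for a series $\gamma$ with $\gamma(0)=1$. Put $m=\int_0^{\mathcal C}ds/(2\sqrt{s\gamma(s)})$. Then $m^2$ is a series in $\mathcal C$, it has the same mass shells, and
\begin{equation}\label{eik}
(\varphi^T\partial m^2)^2=4m^2,\qquad m^2=p^2+O(p^3).
\end{equation}

This equation holds in any basis. Its part of degree $j\ge3$ expresses $4(j-1)$ times the degree-$j$ part of $m^2$ through lower parts. So it has exactly one solution for every realization, and the solution is vector-like when $\varphi$ is. \emph{The Casimir of a relativistic model must be a series in $m^2$.} At first order
\begin{equation}
m^2=p^2-p\cdot L_pp=p^2-(c_1+c_2+c_4)AB-c_3A^3,
\end{equation}
which is the Casimir found in Ref.~\cite{LMMP}. Equation (\ref{eik}) says that $m$ is the geodesic distance from the origin for the metric in which the frame is orthonormal. The identification of mass with a geodesic distance is a postulate of Relative Locality~\cite{RL}. Here it follows from (\ref{RP}).

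\subsection{Thresholds}\label{sec:thr}

The use of thresholds to test the Relativity Principle goes back to Ref.~\cite{fate}. We need the following version of it. Restore $M$, so that all quantities are series in $1/M$ with smooth coefficients on the forward cone. Fix $q$ and $m_1>0$, and consider $m(k\oplus q)$ on the shell $m(k)=m_1$. At zeroth order it has a nondegenerate critical point at $k\parallel q$, which continues uniquely to all orders. Let $T(m_1,q)$ be the critical value.

Suppose the model is relativistic. Then $\mathcal V_\omega$ annihilates $m(k\oplus q)$. Its first term is tangent to the shell of $k$, so it gives zero at the critical point. Its second term there gives the derivative of $T$ along a vector $\omega q+O(1/M)$ tangent to the shell of $q$. These vectors span the tangent space of that shell. Hence \emph{in a relativistic model $T$ depends only on $m_1$ and $m_2=m(q)$.}

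This argument and the previous one proceed order by order. They therefore also apply when (\ref{RP}) is imposed only through a given order in $1/M$.

The gradient of a vector-like scalar lies in the span of $u$ and its arguments. So if $q$ lies in a $u$-plane, a critical point within the plane is a critical point of the full problem, and $T$ can be computed in the plane.

\subsection{The momentum dependence of Lorentz parameters}\label{sec:suff}

For the converse, let $\varphi$ and $\Sigma$ be arbitrary. Express $Q$ through $K$ and $Z$, and define
\begin{equation}
\mathcal E(K,Z)=Q^2-(Z-K)^2 .
\end{equation}
We claim that \emph{if $\mathcal E$ and its first derivatives vanish whenever $K\parallel Z$, then (\ref{RP}) has a solution for all finite $\Xi$.} The proof constructs a mass-preserving change of variables to Special Relativity. Such changes of variables were used through second order in Ref.~\cite{CCR2}.

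Let $\mathsf J_i$ be a basis of the Lorentz algebra. The functions $N_i=Z\cdot\mathsf J_iK$ generate the ideal $I$ of $2\times2$ minors of the matrix $(K,Z)$. A polynomial vanishing on all parallel pairs lies in $I$. If its first derivatives also vanish there, it lies in $I^2$, because ordinary and symbolic powers of an ideal of generic maximal minors coincide~\cite{DEP}. Applying this degree by degree, we can write $\mathcal E=-2\sum R_{ij}N_iN_j$.

We now follow the idea of Tougeron's implicit function theorem~\cite{Tougeron}. Put $\Omega=\sum N_jS_j$ with $S_j=\sum_iS_{ij}\mathsf J_i$, and let $\Gamma(s)=(e^s-1-s)/s^2$. Then
\begin{equation}
(Z-e^\Omega K)^2=(Z-K)^2-2\sum N_iN_j\left[S_{ij}+Z\cdot S_iS_j\Gamma(\Omega)K\right].
\end{equation}
This equals $Q^2$ if
\begin{equation}\label{rec}
S_{ij}=R_{ij}-Z\cdot S_iS_j\Gamma(\Omega)K .
\end{equation}
The last term carries at least two powers of momentum, so iteration solves (\ref{rec}) uniquely. Set $\tilde K=e^\Omega K$ and $\tilde Q=Z-\tilde K$. The map $\Phi:(K,Q)\mapsto(\tilde K,\tilde Q)$ is tangent to the identity and satisfies
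\begin{equation}\label{Phi}
\tilde K^2=K^2,\qquad\tilde Q^2=Q^2,\qquad\tilde K+\tilde Q=Z .
\end{equation}

It remains to write $\tilde Q$ as a Lorentz matrix acting on $Q$. We have $(\tilde Q-Q)\cdot(\tilde Q+Q)=0$, and the components of $\tilde Q+Q$ and $K$ form a system of coordinates. By exactness of the Koszul complex~\cite{Eisenbud}, any series orthogonal to a vector of coordinates is an antisymmetric matrix applied to that vector. Thus $\tilde Q-Q=\Omega'(\tilde Q+Q)$, with $\Omega'$ antisymmetric and $\Omega'(0)=0$. So
\begin{equation}
\tilde K=\Lambda_1K,\qquad\tilde Q=\Lambda_2Q,\qquad\Lambda_1=e^\Omega,\qquad\Lambda_2=(1-\Omega')^{-1}(1+\Omega'),
\end{equation}
and both $\Lambda_i$ are Lorentz matrices. Now define
\begin{equation}\label{action}
(K',Q')=\Phi^{-1}(\Xi\tilde K,\Xi\tilde Q),\qquad
\Xi^{(i)}=\Lambda_i(K',Q')^{-1}\,\Xi\,\Lambda_i(K,Q).
\end{equation}
This is an action of the Lorentz group on pairs. It has $K'=\Xi^{(1)}K$ and $Q'=\Xi^{(2)}Q$, and (\ref{Phi}) gives $Z'=\Xi Z$. This proves the claim.

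If $\varphi$ and $\Sigma$ converge, all these series can be chosen convergent near the origin. Indeed, ideal membership is the same in the convergent and formal rings, by faithful flatness of completion~\cite{Eisenbud}, and (\ref{rec}) is then solved by the analytic implicit function theorem.

Once the construction works for $\Sigma$, it works for every $\Sigma'$ whose square is a series in $\Sigma^2$. Rescaling $\Sigma'$ by a function of its square does not change $\Lambda(\Xi,p)$, so we may assume $\Sigma'^2=\Sigma^2$. The Koszul argument gives $\Sigma'=\Lambda_0(p)\Sigma$ with $\Lambda_0$ a Lorentz matrix, and we multiply $\tilde K$ and $\tilde Q$ by $\Lambda_0(k\oplus q)$. At first order this freedom is the parameter $d_1$ left undetermined in Ref.~\cite{LMMP}.

The criterion is satisfied whenever the maps $q\mapsto k\oplus q$ are isometries of some metric equal to $\eta$ at the origin. Take Riemann normal coordinates for $\Sigma$. Then
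\begin{equation}\label{iso}
Q^2=\mathrm{dist}^2(0,q)=\mathrm{dist}^2(k,k\oplus q).
\end{equation}
For $K\parallel Z$ the two points lie on one radial geodesic. By the Gauss lemma, the squared distance and its gradients at the two ends then have their flat values, as required. This argument does not use maximal symmetry. For example, if the $\hat x_\mu$ close any Lie algebra, then $\oplus$ is a local group law and we can use a left-invariant metric. So every Lie-algebraic deformation is relativistic in the sense of (\ref{RP}), whether or not it is vector-like.

\section{Results at all orders in $1/M$}\label{sec:res}

\begin{theorem}
In any dimension $D\ge2$ and for any causal type of $u$, a vector-like realization is relativistic if and only if a vector-like change of basis brings it to one of the forms
\begin{align}
\hat x_\mu&=x_\mu+g\left[(x\cdot p)\,p_\mu-p^2x_\mu\right]+h\,x^\alpha\Pi_{\alpha\mu},\label{I}\\
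\hat x_\mu&=x_\mu\left(a\cdot p+\sqrt{1+\lambda p^2}\right)-(a\cdot x)\,p_\mu+h\,x^\alpha\Pi_{\alpha\mu},\qquad a=cu\neq0 .\label{II}
\end{align}
Here $g$ and $h$ are arbitrary series in $A$ and $B$, and $\lambda$ is a real constant. In both cases the finite transformations are given by (\ref{action}), and the Casimir is $p^2$ in the basis displayed.

Every vector-like realization is relativistic through order $1/M^2$. None with $c\rho_1\ne0$ is relativistic through order $1/M^3$.
\end{theorem}

The family (\ref{I}) contains commutative space and Snyder space. For $h=0$, Eq.~(\ref{II}) is the Maggiore-type realization of $\kappa$-Snyder space~\cite{kSnyder}, which reduces to $\kappa$-Minkowski space at $\lambda=a^2$. The proof occupies the next four subsections.

\subsection{The two relativistic families}\label{sec:fam}

The matrices $E_2$ and $\Pi$ are symmetric, while $E_1$ is not. So (\ref{I}) describes exactly the Weyl-basis realizations with symmetric $\varphi$, that is, those with $F=0$.

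For these take $\Sigma(p)=p$. Since $\varphi^Tp=p$, the flow $\dot p=\varphi(p)k$ obeys $p\cdot\dot p=p\cdot k$. Vary this identity around a solution with $k$ and $q$ parallel to $n$, for which $\dot p=k$. We get $n\cdot\delta\dot p=n\cdot\delta k$, and hence $n\cdot\delta Z=n\cdot(\delta K+\delta Q)$. As $Q=Z-K$ is parallel to $n$, both $\mathcal E$ and $\delta\mathcal E$ vanish. By Section~\ref{sec:suff}, the model is relativistic.

Next consider (\ref{II}) with $h=0$, and put $p_4=\sqrt{1+\lambda p^2}$. The flow of $V_k$ is
\begin{equation}\label{kill}
\dot p=(a\cdot p+p_4)\,k-(k\cdot p)\,a,\qquad\dot p_4=\lambda\,k\cdot p .
\end{equation}
It is linear and preserves $p_4^2-\lambda p^2$. It is thus an isometry of the constant-curvature metric $dp^2-\lambda(p\cdot dp)^2/p_4^2$. Equation (\ref{iso}) applies, and the normal coordinates $\Sigma(p)$ are $p$ times a function of $p^2$.

Now switch on $h$, keeping the same $\Sigma$. Nothing changes within a $u$-plane, so neither does the restriction of $\mathcal E$ to the plane. At a parallel timelike pair in the plane, the gradients of the vector-like scalar $\mathcal E$ lie in the plane. They are therefore determined by this restriction, and they vanish. Since timelike directions form an open set, the criterion of Section~\ref{sec:suff} holds for all parallel pairs and every $h$. In both families $\Phi$ maps the kinematics to that of Special Relativity with $m^2=\Sigma^2$, and $T=m_1+m_2$.

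From (\ref{kill}) one finds, in a $u$-plane,
\begin{equation}\label{kS}
[V_k,V_l]=V_{Ja}+(\lambda-a^2)\,(Jp)\cdot\partial_p .
\end{equation}
By (\ref{rho}), the family (\ref{II}) has $\rho_1=0$, $F_0=c/2$ and $G_0=(\lambda-a^2)/3$. So each pair $(F_0,G_0)$ with $F_0\neq0$ belongs to exactly one choice of $(c,\lambda)$. We call the corresponding functions $F^*$ and $G^*$.

Conversely, suppose that $F=F^*$ and $G=G^*$. Apply the change of basis that takes the $h=0$ model from its Weyl basis to the form (\ref{II}). The two matrices $\varphi$ then differ by a vector-like matrix that annihilates $u$ and $p$. By the decomposition leading to (\ref{theta}), this difference is $h\Pi$.

It remains to show that a relativistic realization has either $F=0$ or $(F,G)=(F^*,G^*)$.

\subsection{The threshold at second order in $F$}

We compute $T$ in a $u$-plane, in the Weyl basis, expanding in $F$ and keeping $G$ exact. Let
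\begin{equation}
W_0=r(1-r^2G),\qquad v=\frac U{W_0}=\frac{r\,wF}{1-r^2G}.
\end{equation}
Equation (\ref{eik}) reads $(\partial_rm)^2-(\partial_\chi m-U\partial_rm)^2/W^2=1$. For $F=0$ its solution is $m=r$. There is no correction linear in $F$, and
\begin{equation}\label{mass}
m=r+\frac12\int_0^rv^2\,dr+O(F^3).
\end{equation}

If $k=s\,n(\psi)$, then $k\oplus q$ is reached from $q$ by flowing along $V_{n(\psi)}$ for a time $s$. In terms of $\zeta=\psi-\chi$, Eq.~(\ref{UW}) gives
\begin{equation}
\dot\zeta=-\frac{\sinh\zeta}W,\qquad\dot r=\cosh\zeta-\frac UW\sinh\zeta .
\end{equation}
For $F=0$ the critical point is at $\zeta=0$, so in general $\zeta=O(F)$.

Put $y=m_2$ and $z=m_1+m_2$. To second order in $F$ and $\zeta$, the flow increases $r$ by $s+\int_y^z(\zeta^2/2-v\zeta)\,dr$. The integral may be taken at fixed $\chi$, with $d\zeta/dr=-\zeta/W_0$. Using (\ref{mass}) for $k$, $q$ and $k\oplus q$, we obtain
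\begin{equation}\label{T}
T=m_1+m_2+\frac12\,\mathop{\rm stat}_{\zeta}\int_y^z(v-\zeta)^2dr-\frac12\int_0^{m_1}v^2dr+O(F^3).
\end{equation}
The stationary value is taken over the one-parameter family of solutions of $d\zeta/dr=-\zeta/W_0$.

When $M$ is restored, $F_j$ carries a factor $M^{-(j+1)}$ and $G_j$ a factor $M^{-(j+2)}$. We assign them weights $j+1$ and $j+2$. The coefficient of $M^{-N}$ in $T$ is a polynomial of weight $N$ in the Taylor coefficients of $F$ and $G$. By (\ref{T}), \emph{for $N\ge1$ each of its monomials contains at least two factors from $F$.} By Section~\ref{sec:thr}, in a relativistic model this coefficient is independent of $t$.

\subsection{Absence of other solutions}

Suppose first that $F_0=0$ but $F\neq0$. Let $F_j=r^jf(t)$ be the lowest nonzero part, with $j\geq1$ and $f$ a polynomial. At weight $2j+2$ only the terms quadratic in $F_j$ contribute. We may put $v=wf\,r^{j+1}$ and $\zeta\propto1/r$ in (\ref{T}), which gives the coefficient
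\begin{equation}
\frac12\,(t^2-u^2)f(t)^2\left[\frac{z^{2j+3}-y^{2j+3}-m_1^{2j+3}}{2j+3}-\frac{yz\,(z^{j+1}-y^{j+1})^2}{(j+1)^2\,m_1}\right].
\end{equation}
For small $y$ the bracket is $y\,m_1^{2j+2}[1-(j+1)^{-2}]+O(y^2)$, which is nonzero. The prefactor is a nonconstant polynomial in $t$. So the model is not relativistic.

Suppose next that $F_0\ne0$, and compare with the model $(F^*,G^*)$ having the same $F_0$ and $G_0$. Let $j\ge1$ be the first index for which $(F_j,G_{j-2})$ differs from $(F^*_j,G^*_{j-2})$, where $G_{-1}=0$. Write
\begin{equation}
F_j-F_j^*=F_0\,r^jf(t),\qquad G_{j-2}-G^*_{j-2}=r^{j-2}\tilde f(t),\qquad\alpha=f+\tilde f,\qquad\beta=\tilde f/j .
\end{equation}
Then $\alpha$ and $\beta$ are polynomials in $t$, not both zero, and $\beta=0$ if $j\le2$.

At weight $j+2$, higher parts of $F$ and $G$ cannot occur. The parts $F_j$ and $G_{j-2}$ occur only through the products $F_0F_j$ and $F_0^2G_{j-2}$. The difference $\delta T$ between the two thresholds at this weight is therefore the linearization of (\ref{T}) around $F=F_0$, $G=0$. With $b=F_0w$, to linear order,
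\begin{equation}
v=b\,r\,(1+\alpha r^j),\qquad\zeta=\frac{\zeta_0}r\,(1-\beta r^j).
\end{equation}
The unperturbed stationary point is $\zeta_0=b\,yz$, and its shift does not contribute. Hence
\begin{align}
\frac{\delta T}{b^2}&=\int_y^z\Big(r-\frac{yz}r\Big)\big(\alpha r^{j+1}+\beta\,yz\,r^{j-1}\big)\,dr-\alpha\,\frac{(z-y)^{j+3}}{j+3}\nonumber\\
&=\alpha\,\frac{z^{j+3}-y^{j+3}-(z-y)^{j+3}}{j+3}+(\beta-\alpha)\,yz\,\frac{z^{j+1}-y^{j+1}}{j+1}-\beta\,y^2z^2\,\frac{z^{j-1}-y^{j-1}}{j-1},\label{dT}
\end{align}
where the last term is absent for $j=1$.

In a relativistic model $\delta T$ is independent of $t$. It is also a polynomial in $t$ divisible by $b^2=F_0^2(t^2-u^2)$, so it must vanish. The coefficient of $yz^{j+2}$ in (\ref{dT}) gives
\begin{equation}
\beta=-j\alpha .
\end{equation}
For $j\le2$ we already have $\beta=0$, so $\alpha=0$. For $j\ge3$, the coefficient of $y^2z^{j+1}$ gives
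\begin{equation}\label{res}
0=-\frac{j+2}2\,\alpha-\frac\beta{j-1}=-\frac{(j-2)(j+1)}{2(j-1)}\,\alpha .
\end{equation}
In every case $\alpha=\beta=0$, which is a contradiction. Therefore $(F,G)=(F^*,G^*)$, and the classification is proved. The zero of (\ref{res}) at $j=2$ accounts for the free parameter $\lambda$.

\subsection{The first obstruction}

For $j=1$ we have $\beta=0$ and, by (\ref{rho}), $\alpha=2\rho_1t/(3c)$. The right-hand side of (\ref{dT}) equals $\alpha\,m_1^3m_2/2$. Restoring $M$,
\begin{equation}\label{anom}
T=m_1+m_2+\frac{c\,\rho_1}{12M^3}\,(u\cdot n)\left[(u\cdot n)^2-u^2\right]m_1^3\,m_2+O(M^{-4}).
\end{equation}
This also holds for $c=0$, when the first correction has weight at least four. So $c\rho_1=0$ is necessary at third order.

There is no condition at lower orders. Given any realization, choose a relativistic one with the same values of $F$, $G$ and $H$ at the origin. In the Weyl basis the two composition laws agree at first order. At second order they differ by a cubic term that vanishes on parallel pairs. This term has the form $\Theta_{\gamma\mu\nu}(k,q)\,k^\mu q^\nu$, with $\Theta$ antisymmetric in $\mu\nu$. It equals $\Omega_1k+\Omega_2q$, where
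\begin{equation}
(\Omega_1)_{\gamma\mu}=\tfrac12(\Theta_{\gamma\mu\nu}-\Theta_{\mu\gamma\nu}-\Theta_{\nu\gamma\mu})\,q^\nu,\qquad
(\Omega_2)_{\gamma\nu}=\tfrac12(\Theta_{\gamma\mu\nu}+\Theta_{\mu\gamma\nu}+\Theta_{\nu\gamma\mu})\,k^\mu
\end{equation}
are both antisymmetric. Composing the map $\Phi$ of the relativistic model with $(K,Q)\mapsto(e^{\Omega_1}K,e^{\Omega_2}Q)$ gives (\ref{Phi}) for our realization through order $1/M^2$. Then (\ref{action}) solves (\ref{RP}) to that order. This completes the proof of the theorem.

\subsection{Linear realizations}

Now take $\varphi(p)k=k+L_kp$ to be exact. The members of this family that close a Lie algebra were classified in Refs.~\cite{JMP,MMP}. We determine which members are relativistic.

Let $\bar u=Ju$. From (\ref{lin}), $[V_k,V_l]=c\,V_{\bar u}+(\mathcal Rp)\cdot\partial_p$, with
\begin{equation}
\mathcal R=[L_l,L_k]-cL_{\bar u}=c_1(c_2+u^2c_3)\,\bar u\otimes u-c_4(c+c_4+u^2c_3)\,u\otimes\bar u+u^2c_1c_4\,J .
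\end{equation}
In a $u$-plane $\bar u\otimes u-u\otimes\bar u=u^2J$. So $\mathcal Rp=J(\rho_1Au+\rho_2p)$ exactly, with
\begin{equation}
\rho_1=(c_1+c_4)(c_2-c_4)+u^2c_3(c_1-c_4),\qquad
\rho_2=u^2c_4\,(2c_1-c_2+c_4+u^2c_3).
\end{equation}
We claim that \emph{a linear realization is relativistic to all orders if and only if}
\begin{equation}\label{linres}
\rho_1=\rho_2=0\qquad\text{or}\qquad c_2=c_3=c_1+c_4=0 .
\end{equation}

If $\rho_1=\rho_2=0$, then $\tau=a$ exactly. Equations (\ref{tau}), with $U=W=0$ at $r=0$, determine $U$ and $W$. They give $F=0$ if $c=0$, and the model (\ref{II}) with $\lambda=a^2$ otherwise. The second alternative in (\ref{linres}) is (\ref{II}) with $\lambda=h=0$, or the undeformed realization. Both alternatives are thus sufficient.

Conversely, both relativistic families have $\rho_1=0$. Assume $\rho_2\neq0$, so that $u^2\ne0$. We distinguish two cases.

Let $c\neq0$. By (\ref{kS}), the fields $V_k$ and $[V_k,V_l]-cV_{\bar u}$ span the three-dimensional Killing algebra of the plane. In the linear basis the latter field is $\rho_2(Jp)\cdot\partial_p$. Keeping $J$ fixed, we have $[V_k,(Jp)\cdot\partial_p]=(Jk+[J,L_k]p)\cdot\partial_p$ for any $k$ in the plane. Closure then requires $[J,L_k]-L_{Jk}$ to be proportional to $J$ there. Its quadratic form must vanish:
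\begin{equation}
(c_1+c_4)(k\cdot p)(\bar u\cdot p)+c_2(\bar u\cdot k)\,p^2+c_3\left[(\bar u\cdot k)A^2+2(u\cdot k)(\bar u\cdot p)A\right]=0 .
\end{equation}
The choices $(k,p)=(\bar u,u)$, $(\bar u,\bar u)$ and $(u,u+\bar u)$ give
\begin{equation}
c_2+u^2c_3=0,\qquad c_1+c_4+c_2=0,\qquad c_1+c_4+2u^2c_3=0 .
\end{equation}
This is the second alternative in (\ref{linres}).

Let $c=0$. Then $F=0$, so (\ref{tau}) gives $\tau\parallel p^W$, and hence $p^W\cdot\varphi^{-1}Jp=0$. Put $k=p^W$, so that $p=k+\frac12L_kk+O(k^3)$. The cubic part of the condition is
\begin{equation}
\tfrac12\,k\cdot JL_kk-k\cdot L_{Jk}k=(\bar u\cdot k)\left[\tfrac32c_3(u\cdot k)^2+(c_2+\tfrac12c_4)\,k^2\right]=0 .
\end{equation}
Thus $c_3=0$ and $c_4=-2c_2=-2c_1$. Now $\rho_1=-3c_1^2$ forces all $c_i$ to vanish, which contradicts $\rho_2\ne0$. This proves (\ref{linres}).

For lightlike $u$ the condition is simply $(c_1+c_4)(c_2-c_4)=0$. For any $u$, the realization $\hat x_\mu=x_\mu(1+c_1u\cdot p)+c_2u_\mu(x\cdot p)$ fails at third order unless $c_1c_2(c_1-c_2)=0$.

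\section{Phenomenological application to particle propagation}\label{sec:phen}

Outside the two families, some order of the threshold depends on the motion of the pair relative to $u$. Equation (\ref{anom}) is the leading such effect. For timelike $u$ and an ultrarelativistic pair, the shift is about $c\rho_1m_2E_1^3/(12M^3)$, where $E_1$ is the energy of the first particle in the rest frame of $u$. No choice of dispersion relation can restore covariance, because (\ref{eik}) has already fixed the mass shells.

Inside the two families the dispersion relation can be written in closed form in any basis. For (\ref{I}) it is $m^2=(p^W)^2$. For (\ref{II}), follow the flow (\ref{kill}) from the origin with $k=p^W$. It stays in the span of $u$ and $k$, so $h$ drops out. The variables $y_1=k\cdot p$ and $y_2=a\cdot p+p_4$ obey
\begin{equation}
\dot y_1=k^2y_2-(a\cdot k)\,y_1,\qquad\dot y_2=(a\cdot k)\,y_2+(\lambda-a^2)\,y_1 .
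\end{equation}
At time $s$ this gives $y_1=k^2\sinh(\Upsilon s)/\Upsilon$, with $\Upsilon$ defined below. Integrating $\dot p_4=\lambda y_1$ and using $p_4=\cosh(\sqrt\lambda\,m)$, we obtain
\begin{equation}\label{cas}
\frac{\cosh(\sqrt\lambda\,m)-1}\lambda=(p^W)^2\,\frac{\cosh\Upsilon-1}{\Upsilon^2},\qquad
\Upsilon^2=(a\cdot p^W)^2+(\lambda-a^2)(p^W)^2 .
\end{equation}
Both sides are entire in $\lambda$, so the formula includes $\lambda\leq0$.

In every relativistic vector-like model, massless particles therefore satisfy $(p^W)^2=0$ exactly. Reference~\cite{LMMP} takes $x^\mu$ as the position and the Casimir as the Hamiltonian. With that prescription, massless worldlines point along $\partial(p^W)^2/\partial p_\mu$. The time delays and transverse deflections found there at first order are thus governed, at all orders, by the single map $p\mapsto p^W$. They vanish in the Weyl basis, whatever the values of $c$, $\lambda$, $g$ and $h$.

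\section{Discussion and outlook}

We have classified the vector-like realizations that admit momentum-dependent Lorentz transformations to all orders. Of the three functions in (\ref{theta}), the transverse one, $H$, is unconstrained. The other two are rigid. Either $F$ vanishes, or $F$ and $G$ are fixed by two constants and reproduce $\kappa$-Snyder space. In the second case the constant curvature assumed in Refs.~\cite{AGP,CCR} is, on the planes containing $u$, a consequence of the Relativity Principle. The first obstruction lies one order beyond the analysis of Ref.~\cite{CCR2}, and two beyond that of Ref.~\cite{LMMP}.

Our results concern the composition of two momenta, as in (\ref{RP}), in a neighbourhood of the origin of momentum space. We have not asked that the transformations of three momenta be compatible with both bracketings, nor that they come from a Hopf algebra. Such requirements may restrict $g$ and $h$. We have also excluded realizations containing the Levi-Civita tensor. The criteria of Section~\ref{sec:GLT} apply to them, and to deformations by higher tensors, although the reduction to a plane is then no longer available.

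\end{document}
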